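\documentclass[paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\declaretheorem[name=Theorem,numberlike=equation]{theorem}
\declaretheorem[name=Proposition,numberlike=equation]{prop}
\declaretheorem[name=Lemma,numberlike=equation,style=definition]{lemma}
\declaretheorem[name=Definition,numberlike=equation,style=definition]{defn}
\declaretheorem[name=Remark,numberlike=equation,style=remark]{rem}
\declaretheorem[name=Example,numberlike=equation,style=remark]{ex}
\setlist[enumerate]{label={\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SP}{\mathbb{P}^{1|1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
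\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\title{Gluing super stable maps of genus zero:\\ One superorbifold for all tree types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keßler, Sheshmani and Yau showed that, under transversality conditions, the simple super stable maps of genus zero and of one fixed tree type form a superorbifold.
In this article we prove a gluing theorem for super \(J\)-holomorphic curves at Neveu--Schwarz nodes.
We deduce that the regular super stable maps of all tree types, simple or not, are the strata of a single superorbifold.
The almost complex structure need not be integrable.
Without any transversality, we describe the moduli space near every stable map as a finite quotient of the zero locus of a smooth map of supermanifolds.
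For the projective plane with any tame almost complex structure we obtain a compact superorbifold.
We also show that Gromov limits of super stable maps are unique.
\end{abstract}

\tableofcontents

\section{Introduction}
In this article we join the strata of the moduli space of super stable maps of genus zero into one smooth space.
Super stable maps were introduced by Keßler, Sheshmani and Yau in~\cite{KSY20} in order to compactify their moduli space of super \(J\)-holomorphic curves~\cite{KSY19}.

For classical stable maps the passage between tree types is described by gluing, see~\cite{RT95} and~\cite[Chapter~10]{MS12}.
Fukaya and Ono~\cite{FO99} combined gluing with finite-dimensional obstruction spaces and wrote the moduli space locally as a zero locus.
Smoothness of such charts across the strata is more delicate.
It uses a reparametrization of the gluing parameters, called a gluing profile in~\cite{HWZ11}, and exponential estimates for derivatives, see~\cite{FOOO16,LS15}.

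In supergeometry the results that cover all strata are algebraic.
Stable supercurves form a smooth and proper Deligne--Mumford superstack~\cite{Del87,FKP20}.
For projective targets, Bruzzo and Hernández Ruipérez~\cite{BH25} constructed a Deligne--Mumford superstack of stable supermaps of any genus.
It carries a perfect obstruction theory when the target is smooth~\cite{BHPR26}.
These methods need an integrable complex structure.
For symplectic targets, the smooth structures known to us concern one tree type at a time~\cite{KSY20,KSY23a}.
For the same reason, the super Gromov--Witten invariants of~\cite{KSY23b} were defined under the conjecture that certain bundles on the strata fit together.

Let us fix the setting.
Let \((N,\omega)\) be a symplectic manifold of dimension \(2n\) with a tame almost complex structure \(J\), for instance an almost Kähler manifold.
Fix \(A\in H_2(N,\mathbb{Z})\) and write \(c_1(A)=\langle c_1(TN),A\rangle\).
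A map \(\Phi\colon\SP\times C\to N\), parametrized by a superpoint \(C=\R^{0|s}\), is super \(J\)-holomorphic if in superconformal coordinates
\[
(1-\ic J)\overline{D}\Phi=0,\qquad \overline{D}=\partial_{\bar\theta}+\bar\theta\partial_{\bar z}.
\]
A super stable map over \(C\) is modeled on a \(k\)-labeled tree \(T\) with set of edges \(E\).
It consists of super \(J\)-holomorphic curves \(\Phi_\alpha\) for \(\alpha\in T\), marked points \(z_i\), and nodal points \(z_{\alpha\beta}\) with \(\Phi_\alpha(z_{\alpha\beta})=\Phi_\beta(z_{\beta\alpha})\).
Every vertex with constant reduced map \(\phi_\alpha\) has at least three special points.
The equivalence classes with homology class \(A\) form a set \(\underline{\Mbar_{0,k}(A)}(C)\).
As in~\cite{MS12}, an equivalence may include an isomorphism of labeled trees.
For \(C=\R^{0|0}\) we get the classical moduli space \(\overline{M}_{0,k}(A)\) with its Gromov topology.

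We call a stable map \emph{regular} if the even and the odd linearization of the equation are surjective at each \(\phi_\alpha\) and the conditions at the nodes are transversal, see Definition~\ref{defn:regular}.
The main theorem of~\cite[Section~4.3]{KSY20} fixes \(T\) and a partition \(\{A_\alpha\}\) of \(A\), and assumes that the simple stable maps of this type are regular.
It concludes that the simple super stable maps of this type form a superorbifold \(\mathcal{M}^*_{0,T}(\{A_\alpha\})\).
Our main result treats all types at once and includes multiple covers.

\begin{restatable*}{theorem}{MainTheorem}\label{thm:main}
The regular stable maps form an open subset of \(\overline{M}_{0,k}(A)\).
It is the underlying space of a superorbifold \(\Mbar^{reg}_{0,k}(A)\) of dimension
\[
2n+2c_1(A)+2k-6\,\big|\,2c_1(A)+2k-4
\]
with the following properties.
\begin{enumerate}
\item Its charts carry locally universal smooth families of super stable maps, and the evaluation maps to \(N\) are smooth.
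The only choice on which it depends is that of the gluing profile \(\rho\) fixed in Section~\ref{sec:Gtilde}.
\item The maps of type \((T,\{A_\alpha\})\) form a suborbifold of codimension \(2\#E|0\), and these strata meet with normal crossings.
Under the hypotheses of~\cite{KSY20}, the simple part of the stratum is \(\mathcal{M}^*_{0,T}(\{A_\alpha\})\) divided by the automorphisms of \((T,\{A_\alpha\})\).
\item The elements of \(\underline{\Mbar_{0,k}(A)}(C)\) with regular reduction are, naturally in \(C\), those \(C\)-points of the orbit functor which lie in a stratum.
\end{enumerate}
\end{restatable*}

Theorem~\ref{thm:main} is derived from a local description that needs no hypothesis on the target or on the stable map.

\begin{restatable*}{theorem}{LocalTheorem}\label{thm:local}
Let \(x\in\overline{M}_{0,k}(A)\) be modeled on \(T\), and let \(\Gamma\) be its finite group of automorphisms as a super stable map.
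There are a supermanifold \(U\) with \(\Gamma\)-action, a smooth equivariant map \(\kappa\colon U\to O\) to a finite-dimensional super representation of \(\Gamma\), and a submersion \((a_e)\colon U\to\CC^E\) such that:
\begin{enumerate}
\item \(\dim U-\dim O=2n+2c_1(A)+2k-6\,|\,2c_1(A)+2k-4\).
\item The zero set of \(\kappa\) in \(U_{red}\), divided by \(\Gamma\), is homeomorphic to an open neighborhood of \(x\).
\item The elements of \(\underline{\Mbar_{0,k}(A)}(C)\) with reduction in this neighborhood correspond bijectively, and naturally in \(C\), to the \(\Gamma\)-orbits of those \(C\)-points of \(U\) at which \(\kappa\) vanishes and every \(a_e\) is zero or invertible.
\item The evaluation maps extend to smooth maps \(U\to N\).
\end{enumerate}
\end{restatable*}

If \(N\) is compact and all stable maps are regular, Theorem~\ref{thm:main} gives a compact superorbifold.
Proposition~\ref{prop:plane} shows that this happens on the projective plane for \emph{every} tame \(J\), with no curvature or genericity condition.
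Proposition~\ref{prop:limits} shows that Gromov limits over a superpoint are unique.
This was conjectured in~\cite[Section~3.3]{KSY20} for stable supercurves and left open there for maps.

The analysis follows the classical pattern of the works cited above.
The obstruction spaces are those of~\cite{FO99}, the profile is the exponential one of~\cite{HWZ11}, and the passage from decay of derivatives to smoothness is as in~\cite{FOOO16}.
Making charts compatible through a universal property is the approach of~\cite{RRS08,Par24}.
Two further ingredients adapt this pattern to supergeometry.
First, we encode a node and its smoothings as a point of a compactification of the group of superconformal automorphisms of \(\SP\).
Second, we trivialize the resulting families of supercurves so that \(\overline{D}\) changes only by a multiple of \(\bar\theta\).
The auxiliary fields can then be eliminated pointwise, even when the nodes move in odd directions.
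Derivatives in the gluing parameters become derivatives in the parameters of an operator on a fixed Banach space.

Like~\cite{KSY20}, we treat only genus zero and Neveu--Schwarz punctures.
We do not construct a virtual class from Theorem~\ref{thm:local}.
For \(C\neq\R^{0|0}\), part iii) of either theorem is a statement about sets, and we do not compare topologies across strata.

Chapter~2 sets up families of super stable maps whose tree type varies.
Chapter~3 proves the gluing theorem.
In Chapter~4 we divide by reparametrizations, prove the two theorems above, and give examples.

\section{Families of varying tree type}
This chapter describes all supercurves near a nodal one by attaching to each edge a possibly degenerate automorphism of \(\SP\).
We then define smooth families of super stable maps and prove a compactness statement for their isomorphisms.
For supermanifolds, \(C\)-points and superorbifolds we use the conventions of~\cite[Chapter~2]{KSY20}.
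Dimensions are real unless stated otherwise.

\subsection{Degenerating superconformal automorphisms}\label{sec:Gtilde}
Let \(G\) be the group of superconformal automorphisms of the complex projective superline \(\SP\), see~\cite[Section~3.1]{KSY20}.
It has dimension \(6|4\) and reduction \(\SL_2(\CC)\).
For \(p=(y,\eta)\in\CC^{1|1}\) and invertible \(\epsilon\) it contains
\[
\tau_p(z,\theta)=(z+y+\theta\eta,\theta+\eta),\quad
\mu_\epsilon(z,\theta)=(\epsilon^2z,\epsilon\theta),\quad
\iota_\epsilon(z,\theta)=\Bigl(-\frac{\epsilon^2}{z},\frac{\epsilon\theta}{z}\Bigr).
\]
The last map is the usual smoothing of a Neveu--Schwarz node~\cite{Del87,Wit12}.
One checks
\[
\tau_p\tau_{p'}=\tau_{\tau_p(p')},\quad
\mu_\epsilon\tau_p\mu_\epsilon^{-1}=\tau_{\mu_\epsilon(p)},\quad
\iota_\epsilon=\mu_\epsilon\iota_1=\iota_1\mu_\epsilon^{-1},\quad
\iota_\epsilon^{-1}=\iota_{-\epsilon}.
\]
The stabilizer of \(\infty\) consists of the products \(\tau_p\mu_\lambda\).
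Hence the elements whose reduction moves \(\infty\) are uniquely of the form
\[
g(p,\epsilon,p')=\tau_p\,\iota_\epsilon\,\tau_{p'}^{-1}.
\]

Fix a homeomorphism \(\rho\colon\CC\to\CC\) which commutes with rotations, is a diffeomorphism of \(\CC^*\), and near zero is given by
\[
\rho(a)=\frac{a}{|a|}\exp\bigl(-\ee^{1/|a|}\bigr).
\]
It is smooth and all its derivatives vanish at zero.
In particular \(\rho(a)=0\) for nilpotent \(a\).
The next lemma is an analogue of the group compactifications of~\cite{DP83}.

\begin{lemma}\label{lemma:Gtilde}
The group \(G\) is open and dense in a real supermanifold \(\widetilde G\) such that:
\begin{enumerate}
\item Left and right multiplication by \(G\) and inversion extend smoothly to \(\widetilde G\).
\item The map \((p,a,p')\mapsto g(p,\rho(a),p')\) extends to a chart \(\CC^{1|1}\times\CC\times\CC^{1|1}\to\widetilde G\), whose translates cover \(\widetilde G\).
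\item The loci \(a=0\) form a subsupermanifold \(\partial\widetilde G\).
Every \(C\)-point of \(\widetilde G\) with reduction in \(\partial\widetilde G\) determines equivariantly a pair \((p,p')\) of \(C\)-points of \(\SP\).
This identifies \(\partial\widetilde G\) with \(\SP\times\SP\).
\end{enumerate}
\end{lemma}
\begin{proof}
As underlying space take the closure of \(\SL_2(\CC)\subset\CC^4\) in \(\PP^4\).
Its boundary consists of the matrices of rank one up to scale.
As \(\epsilon\to0\), the reduction of \(g(p,\epsilon,p')\) tends to the matrix with image \(p\) and kernel \(p'\).
So the translates of the chart cover this space.

We express the operations of i) in the chart.
Inversion is \((p,a,p')\mapsto(p',-a,p)\).
Let \(h\in G\) be such that \(h(p)\) is finite.
The element \(\tau_{h(p)}^{-1}h\tau_p\) fixes \(0\).
It therefore equals \(\mu_\lambda\iota_1\tau_{p''}\iota_1^{-1}\), where \(\lambda\) is invertible and \(\lambda\), \(p''\) are holomorphic in \((h,p)\).
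The relations above give
\begin{equation}\label{eq:transition}
h\,g(p,\epsilon,p')=g\bigl(h(p),\,\lambda\epsilon,\,\tau_{p'}(-\mu_\epsilon(p''))\bigr).
\end{equation}
The three arguments on the right are holomorphic at \(\epsilon=0\).
Near \(a=0\) we have
\[
\rho^{-1}(\lambda\rho(a))=a\,\frac{\lambda}{|\lambda|}\Bigl(1+|a|\log\bigl(1-\ee^{-1/|a|}\log|\lambda|\bigr)\Bigr)^{-1},
\]
which is \(a\) times a smooth invertible function of \((\lambda,a)\).
So left multiplication is smooth in the chart, and by inversion so is right multiplication.
These formulas also serve as transition maps between the translated charts.
The cocycle condition and the laws of the action hold because they hold on the dense subset \(G\).
For iii), set \(\epsilon=\rho(a)=0\) in~\eqref{eq:transition}.
\end{proof}

\subsection{Framed super stable maps}
Let \(T\) be a \(k\)-labeled tree, not necessarily stable, and take one copy of \(\SP\) for each vertex.
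Write a \(C\)-point of \(\widetilde G^{E}\times(\SP)^k\) as \(q=(g_{\alpha\beta},z_i)\), where \(g_{\beta\alpha}=g_{\alpha\beta}^{-1}\).
Call an edge \emph{nodal} for \(q\) if the reduction of \(g_{\alpha\beta}\) lies in \(\partial\widetilde G\).
A nodal edge determines nodal points \((z_{\alpha\beta},z_{\beta\alpha})=(p,p')\).
Along any other edge we identify the copy at \(\beta\) with the copy at \(\alpha\) by \(g_{\alpha\beta}\).

Let \(Q_T\) be the locus where the special points on each resulting component have distinct reductions.
It is open, because a small change of \(q\) only moves the special points slightly and replaces some nodes by thin annuli.
A \(C\)-point \(q\) of \(Q_T\) defines a nodal supercurve \(X_q\) over \(C\), modeled on a contraction of \(T\).
We say that \(q\) is \emph{stratified} if each \(g_{\alpha\beta}\) is a \(C\)-point of \(G\) or of \(\partial\widetilde G\).
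In charts this means that each coordinate \(a_e\) is invertible or zero.

We regard the reduced curve \(\Sigma_q\) as the subset of \((\PP^1)^T\) given by one condition for each edge.
For a nodal edge the condition is that \(p_\alpha=z_{\alpha\beta}\) or \(p_\beta=z_{\beta\alpha}\).
For the other edges it is \(p_\alpha=g_{\alpha\beta}(p_\beta)\).

\begin{defn}\label{defn:family}
A \emph{\(T\)-framed super stable map} over \(C\) is a \(C\)-point \(q\) of \(Q_T\) together with a super stable map \(\Phi=(\Phi_\alpha)_{\alpha\in T}\) of class \(A\) on \(X_q\).
Let \(Z_T\) be the set of such pairs \((q,\phi)\) over \(\R^{0|0}\).
We metrize it by the distance of the points \(q\) and the Hausdorff distance of the graphs in \((\PP^1)^T\times N\).

A \emph{family} over a supermanifold \(M\) consists of a smooth map \(q\colon M\to Q_T\) and smooth maps \(\Phi_\alpha\) to \(N\), defined on the complement of the nodal points in \(M\times\SP\).
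We require that the pullback to every \(C\)-point of \(M\) extends to a framed super stable map, and that the induced map \(M_{red}\to Z_T\) is continuous.
The set of families is denoted by \(\cZ_T(M)\).
\end{defn}

The group \(G^T\rtimes\Aut(T)\) acts on \(Q_T\) and on the sheaf \(\cZ_T\).
An element \((h_\alpha)\) acts by \(g_{\alpha\beta}\mapsto h_\alpha g_{\alpha\beta}h_\beta^{-1}\) and \(\Phi_\alpha\mapsto\Phi_\alpha\circ h_\alpha^{-1}\), and moves the marked points.
Suppose that \(T'\) arises from \(T\) by contracting a set \(E_0\) of edges, and choose one vertex of \(T\) over each vertex of \(T'\).
A unique reparametrization at the remaining vertices makes \(g_{\alpha\beta}=1\) along \(E_0\).
Hence, on the open set where no edge of \(E_0\) is nodal,
\begin{equation}\label{eq:contraction}
Q_T\cong G^{E_0}\times Q_{T'},\qquad \cZ_T\cong G^{E_0}\times\cZ_{T'}.
\end{equation}
We call the projection to the second factor \emph{contraction}.
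It is the quotient by the kernel of \(G^T\to G^{T'}\).

\begin{lemma}\label{lemma:topology}
A sequence of classical stable maps Gromov converges to the class of \(y\in Z_T\) if and only if it is eventually represented by a sequence converging to \(y\) in \(Z_T\).
In particular \(Z_T\to\overline{M}_{0,k}(A)\) is continuous and open.
\end{lemma}
\begin{proof}
By~\eqref{eq:contraction} we may assume that all edges are nodal for \(y\).
The reparametrizations in the definition of Gromov convergence~\cite[Definition~5.5.1]{MS12}, lifted to \(\SL_2(\CC)\), are then \(T\)-framings.
The axioms on rescaling, nodal points and marked points say that the points \(q^\nu\) converge in \(Q_T\).
The axioms on maps and energy give convergence of the graphs, since annuli and discs of small energy have small image away from their boundary~\cite[Lemmas~4.3.1 and~4.7.3]{MS12}.
Conversely, convergence of the graphs gives uniform, hence smooth, convergence away from the nodes.
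The regions near the nodes map to balls on which \(\omega\) is exact, so their energy is small by Stokes' theorem.
\end{proof}

\subsection{Limits of isomorphisms}
The following lemma sharpens the classical uniqueness of Gromov limits.
It will give the properness of our groupoid.

\begin{lemma}\label{lemma:proper}
Let \(y^\nu\to y\) in \(Z_T\) and \(y'^\nu\to y'\) in \(Z_{T'}\), where all edges are nodal for \(y\) and \(y'\).
Let \(\gamma^\nu\) be isomorphisms between the super stable maps underlying \(y^\nu\) and \(y'^\nu\).
After passing to a subsequence, there is a unique isomorphism \(T\cong T'\) under which the \(\gamma^\nu\) are given by a convergent sequence in \(\SL_2(\CC)^T\).
The limit maps \(y\) to \(y'\).
\end{lemma}
\begin{proof}
Identify the two reduced domains by \(\gamma^\nu\) and call them \(\Sigma^\nu\).
Each vertex \(\alpha\) of \(T\) or \(T'\) gives a projection \(\pi^\nu_\alpha\colon\Sigma^\nu\to\PP^1\).
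It is an isomorphism on one component, with inverse \(j^\nu_\alpha\), and constant on the others.
Pass to a subsequence such that each \(\pi^\nu_{\alpha'}j^\nu_\alpha\), for \(\alpha\in T\) and \(\alpha'\in T'\), either converges to a Möbius transformation or converges to a constant away from one point.
In the first case call \(\alpha\) and \(\alpha'\) partners.

Suppose that \(\alpha\) has no partner.
Let \(K_0\subset\PP^1\) be the complement of small disjoint open discs around the special points of \(\alpha\) and the exceptional points just mentioned.
Then \(j^\nu_\alpha(K_0)\) converges in \((\PP^1)^{T'}\) to a single point of the domain of \(y'\).
Hence \(\phi_\alpha\) is constant, and \(\alpha\) has at least three special points.
By stability, every branch of \(T\) at \(\alpha\) contains a marking or a non-constant map.
So there is a \(d_0>0\) such that at least three components of \(\Sigma^\nu\setminus j^\nu_\alpha(K_0)\) contain a marked point or have image of diameter at least \(d_0\).

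On the other hand, \(j^\nu_\alpha(K_0)\) eventually lies in a region whose image has diameter less than \(d_0\).
This region is a disc with at most one marked point, or a possibly nodal annulus without marked points.
Its complement has one or two components respectively.
So at most two components of \(\Sigma^\nu\setminus j^\nu_\alpha(K_0)\) leave the region or contain a marked point, a contradiction.

By symmetry every vertex of either tree has a partner.
Partners are unique, because \(\pi^\nu_\alpha j^\nu_\beta\) degenerates for distinct vertices of the same tree.
For partners we have \(\pi^\nu_{\alpha'}=h^\nu_\alpha\pi^\nu_\alpha\) with convergent Möbius transformations \(h^\nu_\alpha\).
Their limit carries the domain of \(y\) in \((\PP^1)^T\), with its markings and its map, to that of \(y'\).
Thus partnership is an isomorphism of labeled trees.
Finally, \(\gamma^\nu\) specifies lifts of the \(h^\nu_\alpha\) to \(\SL_2(\CC)\), and a subsequence of these converges.
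\end{proof}

\section{Gluing super \texorpdfstring{\(J\)}{J}-holomorphic curves}
In this chapter we show that \(\cZ_T\) is locally the zero locus of a smooth map of supermanifolds.
Section~\ref{sec:components} reduces the equation to a first order system.
Section~\ref{sec:setup} writes this system on curves with long necks, and Section~\ref{sec:estimates} solves it uniformly in their lengths.
Smoothness across the strata is proved in Section~\ref{sec:smooth}.

\subsection{Component fields}\label{sec:components}
Let \(P=\frac12(1-\ic J)\).
It identifies \((TN,J)\) with \(T^{1,0}N\).
Choose a Riemannian metric on \(N\) and a complex linear connection on \(TN\).
For nearby points let \(\Pi(y,y')\colon T_{y'}N\to T_yN\) be parallel transport along the short geodesic.

Consider the split super Riemann surface of a Riemann surface \(\Sigma\) with spinor bundle \(S\).
We use only superconformal coordinates related by \(z'=f(z)\), \(\theta'=\sqrt{f'}\theta\).
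In real coordinates of \(N\), a map \(\Phi\) over \(C\) has the form
\[
\Phi=\Phi_0+\bar\theta\Phi_1,\qquad \Phi_0=\varphi+\theta\Psi,\qquad \Phi_1=\overline\Psi-\ic\theta F,
\]
where \(\varphi\) and \(F\) are real and even, and \(\Psi\) is complex and odd.
If the reduction of \(\Phi\) is close to a smooth map \(u\colon\Sigma\to N\), we define the \emph{field} \(w(\Phi)=(\xi,\psi)\) by
\[
\varphi=\exp_u\xi,\qquad \psi=\Pi(u,\varphi)P\Psi .
\]
Here \(\xi\) is an even section of \(u^*TN\) and \(\psi\) is an odd section of \(S^\vee\otimes_\CC u^*TN\), both with coefficients in \(\mathcal{O}_C\).
For an even complex vector field \(\Xi\) set
\[
\mathcal{S}_\Xi(\Phi)=P(\overline{D}+\bar\theta\,\Xi)\Phi .
\]
The next lemma is a variant of the component equations of~\cite{KSY19}.

\begin{lemma}\label{lemma:components}
\leavevmode
\begin{enumerate}
\item For every \(w\) with small reduction there is exactly one map \(\Phi(w)\) with field \(w\) such that \(\mathcal{S}_\Xi(\Phi(w))\) is a multiple of \(\bar\theta\).
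It does not depend on \(\Xi\), and its coefficients are smooth pointwise functions of \(w\).
\item Define \(\cF(w)=(\cF^0,\cF^1)\) by \(\Pi(u,\Phi)\mathcal{S}_\Xi(\Phi)=\bar\theta(\cF^0+\theta\cF^1)\) for \(\Phi=\Phi(w)\).
Then \(\cF(w)\) is a \((0,1)\)-form with values in \(u^*TN\oplus(S^\vee\otimes_\CC u^*TN)\).
It is affine in the first derivatives of \(w\), with coefficients that are smooth pointwise functions of \(w\) and of the coefficients of \(\Xi\).
\item For \(\Xi=0\) the linearization of \(\cF\) at zero is a sum of two real linear Cauchy--Riemann operators.
If \(u\) is \(J\)-holomorphic, it is \(D_u\oplus D'_u\).
Here \(D_u\) is the classical linearization and \(D'_u\) is its complex linear part, twisted by \(S^\vee\).
\end{enumerate}
\end{lemma}
\begin{proof}
Since \(\overline{D}\Phi=\Phi_1+\bar\theta\partial_{\bar z}\Phi_0\), expansion in \(\bar\theta\) gives
\begin{equation}\label{eq:expansion}
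\mathcal{S}_\Xi(\Phi)=P(\Phi_0)\Phi_1+\bar\theta\Bigl(P(\Phi_0)\bigl(\partial_{\bar z}\Phi_0+\Xi\Phi\bigr)+dP_{\Phi_0}(\Phi_1)\Phi_1\Bigr).
\end{equation}
The first term equals \(P\overline\Psi+\theta(dP(\Psi)\overline\Psi-\ic PF)\).
The condition \(P\overline\Psi=0\) says that \(\Psi=P\Psi\).
It implies that \(dP(\Psi)\overline\Psi\) lies in the image of \(P\), as one sees by differentiating \(P^2=P\).
The remaining condition therefore determines the real vector \(F\) as a quadratic expression in \(\psi\).
This proves i).

Modulo \(\bar\theta\), the term \(\Xi\Phi\) involves first derivatives of \(\Phi_0\) and no derivatives of \(\Phi_1\).
Together with \(\overline{D}=\overline{\sqrt{f'}}\,\overline{D}{}'\) this proves ii).

The last term of~\eqref{eq:expansion} is at least quadratic in \(\psi\), so the linearization has principal part \(\partial_{\bar z}\).
If \(P\partial_{\bar z}u=0\), then in both parities it is \(X\mapsto P\partial_{\bar z}X+dP(X)\partial_{\bar z}u\).
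On real vectors \(X=\xi\) this is \(D_u\).
On vectors \(X=\frac12(\xi-\ic J\xi)\) it is \(\frac12(D_u\xi-\ic D_uJ\xi)\), the complex linear part.
\end{proof}

\subsection{The perturbed equation on curves with long necks}\label{sec:setup}
Fix \(x=(q_0,\phi)\in Z_T\) for which all edges are nodal, with nodal points \(z^0_{\alpha\beta}\neq\infty\).
Let \(\Gamma\subset\SL_2(\CC)^T\rtimes\Aut(T)\) be its stabilizer, which is finite by stability.
Near the image of each node we take the metric of \(N\) to be Euclidean in coordinates centered there, and the connection to be trivial in a complex frame.

Let \(L\) be the sum of the operators \(D_{\phi_\alpha}\oplus D'_{\phi_\alpha}\), acting on fields whose even part is continuous at the nodes.
There is no condition on the odd part.
By the Riemann--Roch theorem its index is
\begin{equation}\label{eq:index}
2n+2c_1(A)\,|\,2c_1(A).
\end{equation}
Set \(V=\ker L\).
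Choose a graded complement \(O\) of the image of \(L\) that consists of smooth forms supported away from the nodes.
Choose an even projection \(\ell\) from fields onto \(V\), given by integration against smooth sections supported away from the nodes.
Both exist by density, and by averaging we make them \(\Gamma\)-equivariant.
Let \(K\) be an invariant compact set that avoids the nodes and contains all these supports.
We write \(\ell(\Phi)=\ell(w(\Phi))\).

\begin{defn}
Let \((q,v)\) be a \(C\)-point of \(Q_T\times V\) with reduction near \((q_0,0)\).
A \emph{perturbed solution} for \((q,v)\) consists of a \(C\)-point \(o=(o^0,o^1)\) of \(O\) and a smooth map \(\Phi\) on the components of \(X_q\).
We require that \(\Phi\) satisfies the conditions at the nodes, is super \(J\)-holomorphic outside \(K\), and satisfies
\[
\Pi(\phi,\Phi)P\overline{D}\Phi=\bar\theta(o^0+\theta o^1)\ \text{ near }K,\qquad \ell(\Phi)=v .
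\]
\end{defn}

We now transfer this problem to a split curve.
Orient the edges.
Let \(\epsilon\in\CC^E\) be a tuple of ordinary complex numbers.
Let \(b=(z_{\alpha\beta},\lambda_{\alpha\beta})\) be a \(C\)-point of \((\CC^{1|1}\times\CC^*)^{2\#E}\) with reduction near \(b_0=(z^0_{\alpha\beta},1)\).
Put \(h_{\alpha\beta}(b)=\tau_{z_{\alpha\beta}}\mu_{\lambda_{\alpha\beta}}\), and let \(q(b,\epsilon)\) be given by
\begin{equation}\label{eq:redundancy}
g_{\alpha\beta}=h_{\alpha\beta}(b)\,\iota_{\epsilon_e}\,h_{\beta\alpha}(b)^{-1}=g(z_{\alpha\beta},\lambda_{\alpha\beta}\lambda_{\beta\alpha}\epsilon_e,z_{\beta\alpha}),
\end{equation}
read as a boundary point if \(\epsilon_e=0\).
The marked points play no role and are suppressed.
Every curve \(X_q\) with \(q\) near \(q_0\) is of this form, because \(\rho(a_e)\) is zero or invertible.
The curve \(X_\epsilon=X_{q(b_0,\epsilon)}\) is split, and we call its reduction \(\Sigma_\epsilon\).

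Choose \(r>0\) so small that the discs of radius \(2r\) around the nodal points are disjoint, miss \(K\), and map well inside the chosen charts of \(N\).
On each disc let \(\chi_1(z)\) be a real cutoff function of compact support which equals one for \(|z-z^0_{\alpha\beta}|\leq r\).
Define
\[
\sigma_b(z,\theta)=h_{\alpha\beta}\bigl(b_0+\chi_1(z)(b-b_0)\bigr)\,h_{\alpha\beta}(b_0)^{-1}(z,\theta)
\]
on the disc, and let \(\sigma_b\) be the identity elsewhere.
By~\eqref{eq:redundancy} these maps combine to a diffeomorphism \(\sigma_b\colon X_\epsilon\times C\to X_{q(b,\epsilon)}\).
If the value of \(\chi_1\) is frozen, the map is superconformal.
Moreover \(\overline{D}\chi_1=\bar\theta\partial_{\bar z}\chi_1\).
The chain rule therefore gives
\begin{equation}\label{eq:pullback}
f_b\cdot(\overline{D}\Phi)\circ\sigma_b=(\overline{D}+\bar\theta\,\Xi_b)(\Phi\circ\sigma_b)
\end{equation}
with an invertible function \(f_b\).
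The even vector field \(\Xi_b\) is smooth in \(b\), vanishes for \(b=b_0\), does not depend on \(\epsilon\), and is supported in the collars \(r\leq|z-z^0_{\alpha\beta}|\leq2r\).

The \emph{neck} of an edge \(e\) is the annulus \(|\epsilon_e|^2/r\leq|z-z^0_{\alpha\beta}|\leq r\) in \(\Sigma_\epsilon\).
We view it as a flat cylinder of circumference \(2\pi\) and length \(R_e=2\log(r/|\epsilon_e|)\).
For \(\epsilon_e=0\) it consists of two half-infinite cylinders.
In cylindrical coordinates spinors are antiperiodic.
Let \(s_\pm\) be the distances from the two boundary circles, put \(s=\min(s_+,s_-)\), and let \(s=0\) outside the necks.

Fix a smooth function \(\chi\) equal to \(1\) on \((-\infty,0]\) and to \(0\) on \([1,\infty)\).
The preglued map \(u_\epsilon\) is \(\chi(s-R_e/2+2)\phi\) on the finite necks and \(\phi\) elsewhere.
On the necks \(|u_\epsilon|+|du_\epsilon|\leq c\,\ee^{-s}\).
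Here and below, constants \(c\) do not depend on \(\epsilon\).

Let \(\cF_{\epsilon,b}\) be the operator of Lemma~\ref{lemma:components} for \(u_\epsilon\) and \(\Xi_b\), and let \(L_\epsilon\) be the linearization of \(\cF_{\epsilon,b_0}\) at zero.
By~\eqref{eq:pullback}, the perturbed solutions near \(u_\epsilon\circ\sigma_b^{-1}\) are the maps \(\Phi(w)\circ\sigma_b^{-1}\), where \(w\) is smooth on the components of \(\Sigma_\epsilon\), its even part is continuous at the nodes, and
\begin{equation}\label{eq:main}
\widehat\cF_{\epsilon,b}(w,o):=\bigl(\cF_{\epsilon,b}(w)-o,\ \ell(w)\bigr)=(0,v).
\end{equation}
On a neck we have \(\varphi=u_\epsilon+\xi\), and \(\Pi\) is the identity in our frame.
So~\eqref{eq:expansion} takes the form
\begin{equation}\label{eq:neck}
\cF_{\epsilon,b}(w)=\mathsf{A}(\varphi,\psi)(d\varphi,d\psi)+\mathsf{B}(\varphi,\psi)\psi .
\end{equation}
The smooth matrix functions \(\mathsf{A}\), \(\mathsf{B}\) do not depend on \(\epsilon\), on \(b\), or on the point.
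They satisfy \(\mathsf{A}(0,0)d=\bar\partial\) and \(\mathsf{B}(\varphi,0)=0\).
In particular
\begin{equation}\label{eq:necklinear}
|L_\epsilon w-\bar\partial w|\leq c\,\ee^{-s}(|w|+|dw|).
\end{equation}

\subsection{Uniform estimates}\label{sec:estimates}
Fix a weight \(0<\delta<\frac12\).
We use a metric and connections that are fixed outside the necks and standard on them.
Let \(\cX_\epsilon\) and \(\cY_\epsilon\) be the graded Banach spaces of fields and forms with the norms
\[
\|w\|=\|\xi\|_{L^\infty}+\|\ee^{\delta s}\nabla w\|_{L^4}+\|\ee^{\delta s}\psi\|_{L^4},\qquad
\|\eta\|=\|\ee^{\delta s}\eta\|_{L^4}.
\]
Sobolev embedding on unit cylinders gives \(\|w\|_{L^\infty}\leq c\|w\|\).
On a half-infinite cylinder \(\xi\) tends to a constant \(\xi_e\).
Writing \(\xi_e\) also for the field \((\xi_e,0)\), integration from infinity gives
\begin{equation}\label{eq:hardy}
\|\ee^{\delta s}(w-\xi_e)\|_{W^{1,4}}\leq c\|w\|.
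\end{equation}
In \(\cX_\epsilon\) we require the two limits at a node to agree.

A field that is smooth on the components satisfies \(\nabla\xi=O(\ee^{-s})\) and \(|\psi|+|\nabla\psi|=O(\ee^{-s/2})\).
It lies in \(\cX_\epsilon\) if \(\xi\) is continuous at the nodes.
Likewise, smooth forms lie in \(\cY_\epsilon\).
Conversely, in a disc coordinate \(z\) at a node, every element of \(\cX_\epsilon\) is \(O(|z|^{-1/2})\), hence square integrable.
This allows us to use the following standard fact.

\begin{lemma}\label{lemma:removal}
Consider a linear elliptic equation of first order on a disc, with smooth coefficients and right-hand side.
A square integrable solution on the punctured disc extends smoothly.
\end{lemma}
\begin{proof}
There are cutoff functions that vanish near the puncture, tend to one, and have gradients tending to zero in \(L^2\).
So the equation holds weakly on the disc, and elliptic regularity applies.
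\end{proof}

\begin{lemma}\label{lemma:linear}
For small \(\epsilon\) the operator \(\widehat L_\epsilon(w,o)=(L_\epsilon w-o,\ell(w))\) from \(\cX_\epsilon\oplus O\) to \(\cY_\epsilon\oplus V\) is invertible, and \(\|\widehat L_\epsilon^{-1}\|\leq c_0\) independently of \(\epsilon\).
\end{lemma}
\begin{proof}
We first show that surjectivity implies injectivity.
By Lemma~\ref{lemma:removal}, every preimage of a smooth form is smooth on the components.
So if \(\widehat L_\epsilon\) is onto, it is onto as an operator between smooth sections on the nodal curve.
There it has index zero, because~\eqref{eq:index} holds for every tree.
Hence it is injective on smooth sections, and these contain its kernel.

Let \(\epsilon=0\).
On \(\R\times S^1\), the operator \(\bar\partial\colon W^{1,4}\to L^4\) with weight \(\ee^{\delta s}\) is invertible on periodic and on antiperiodic functions, because \(\delta\notin\frac12\mathbb{Z}\), see~\cite{LM85}.
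By~\eqref{eq:necklinear} it stays invertible if we replace it by \(L_0\) on \(s\geq s_0\) for large \(s_0\).
Cutting off the solutions, we find for each \(\eta\in\cY_0\) a \(w_1\in\cX_0\) such that \(\eta-L_0w_1\) vanishes near the nodes.
By the choice of \(O\) and \(\ell\), the remaining equation has a \(W^{1,4}\)-solution on the compact components.
That solution is smooth near the nodes and so lies in \(\cX_0\).
Thus \(\widehat L_0\) is invertible.

Now let \(\epsilon\) be small and let \((\eta,v)\) be given.
Cut each finite neck in the middle and extend \(\eta\) by zero to a form \(\eta^0\in\cY_0\) of the same norm.
Put \((w^0,o)=\widehat L_0^{-1}(\eta^0,v)\).
On the two ends that belong to a neck of finite length \(R\), write \(w^0=\xi_e+w_\pm\).
Define
\[
w=\xi_e+\chi(s_+-\tfrac34R)\,w_++\chi(s_--\tfrac34R)\,w_-
\]
on this neck, and \(w=w^0\) elsewhere.
Since \(s\leq s_\pm\), estimate~\eqref{eq:hardy} gives \(\|w\|\leq c\|w^0\|\).
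Also \(\ell(w)=v\).

The error \(L_\epsilon w-o-\eta\) is supported where \(s\geq R/4-1\).
Each cutoff equals one on the support of the corresponding part of \(\eta^0\).
So by~\eqref{eq:necklinear} the error has two kinds of terms.
Those bounded by \(c\,\ee^{-s}(|\xi_e|+|w_\pm|+|dw_\pm|)\) have norm at most \(c\,\ee^{-(1-\delta)R/4}\|w^0\|\).
The terms \(\chi'w_\pm\) are supported where \(s\leq R/4\) and \(s_\pm\geq3R/4\), and have norm at most \(c\,\ee^{-\delta R/2}\|w^0\|\).
For small \(\epsilon\), a Neumann series now gives a uniformly bounded right inverse.
\end{proof}

For a superpoint \(C\) we regard \(\widehat\cF_{\epsilon,b}\) as a map between the Banach spaces of \(C\)-points, such as \((\cX_\epsilon\otimes\mathcal{O}_C)_0\).

\begin{lemma}\label{lemma:nonlinear}
There are \(r_0>0\) and a neighborhood of \((0,b_0,0)\) such that the following holds for all \(C\) and all \((\epsilon,b,v)\) with reduction in this neighborhood.
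\begin{enumerate}
\item Equation~\eqref{eq:main} has exactly one solution \((w_\epsilon,o_\epsilon)\) with \(\|\xi_{red}\|_{L^\infty}\leq r_0\).
The norm of its reduction tends to zero as the reduced parameters tend to \((0,b_0,0)\).
\item For fixed \(C\) the solution is smooth in \((b,v)\).
On bounded sets, it and each of its derivatives are bounded independently of \(\epsilon\).
\item On bounded sets of \(C\)-points whose reductions have norm at most \(r_0\),
\[
\|(w,o)-(w',o')\|\leq c\,\|\widehat\cF_{\epsilon,b}(w,o)-\widehat\cF_{\epsilon,b}(w',o')\|.
\]
\item The field \(w_\epsilon\) is smooth on the components of \(\Sigma_\epsilon\).
\end{enumerate}
\end{lemma}
\begin{proof}
Each term of~\eqref{eq:neck} is a smooth function of \(u_\epsilon\) and \(w\in L^\infty\), multiplied by \(du_\epsilon\), \(dw\) or \(\psi\).
These factors lie in the weighted \(L^4\)-space.
With Lemma~\ref{lemma:components} outside the necks, it follows that \(\widehat\cF_{\epsilon,b}\) is smooth in \((b,w,o)\), and that each derivative is bounded on bounded sets independently of \(\epsilon\).
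The same formulas give \(\|\cF_{\epsilon,b_0}(0)\|\leq c\sum_e\ee^{-(1-\delta)R_e/2}\) and, over \(\R^{0|0}\),
\[
\|\cF_{\epsilon,b}(\xi)-\cF_{\epsilon,b_0}(0)-L_\epsilon\xi\|\leq c\bigl(\|\xi\|_{L^\infty}+|b-b_0|\bigr)\|\xi\|+c|b-b_0| .
\]
By Lemma~\ref{lemma:linear} we can absorb the first term on the right when \(r_0\) and \(|b-b_0|\) are small.
Every reduced solution with \(\|\xi\|_{L^\infty}\leq r_0\) then satisfies
\[
\|(\xi,o)\|\leq c\bigl(\|\cF_{\epsilon,b_0}(0)\|+|b-b_0|+|v|\bigr).
\]
Take \(r_0\) also so small that, at reduced points of norm at most \(r_0\), the even and odd linearizations of \(\widehat\cF_{\epsilon,b}\) differ from \(\widehat L_\epsilon\) by at most \(1/(2c_0)\).
For a small neighborhood of parameters, the contraction principle gives exactly one reduced solution in this ball.
This proves i) for \(C=\R^{0|0}\).

Let \(\mathfrak{m}\subset\mathcal{O}_C\) be the nilpotent ideal.
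Changing \((w,o)\) by an element with coefficients in \(\mathfrak{m}^j\) changes \(\widehat\cF_{\epsilon,b}\), modulo \(\mathfrak{m}^{j+1}\), by the linearization at the reduction.
That operator is invertible with bound \(2c_0\).
Induction on \(j\) gives a unique solution over \(C\) and a uniform bound for it.

For the same reason, the derivative of \(\widehat\cF_{\epsilon,b}\) at a \(C\)-point as in iii) is block triangular.
Its blocks are bounded, and the diagonal blocks lie within \(1/(2c_0)\) of those of \(\widehat L_\epsilon\).
This remains true for the average of the derivative along a segment.
So these operators have uniformly bounded inverses, which proves iii).
The implicit function theorem and repeated differentiation of~\eqref{eq:main} give ii).

The reduced solution is smooth by elliptic regularity and removal of singularities~\cite[Appendix~B.4 and Theorem~4.1.2]{MS12}.
Every other coefficient solves a linear elliptic equation whose data depend smoothly on lower coefficients and their derivatives.
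This holds also in disc coordinates at the nodes.
So iv) follows by induction from Lemma~\ref{lemma:removal}.
\end{proof}

We apply Lemma~\ref{lemma:nonlinear} with both \(\delta=\frac14\) and \(\delta=\frac13\).
By uniqueness the two solutions agree on a small neighborhood of parameters.

\subsection{Smoothness in the gluing parameters}\label{sec:smooth}
Write \(\epsilon^e\) for the tuple obtained from \(\epsilon\) by replacing \(\epsilon_e\) by zero.

\begin{lemma}\label{lemma:comparison}
Fix \(C\) and a bounded set of parameters \((b,v)\).
Outside the part \(s\geq R_e/2-2\) of the neck of \(e\),
\[
|w_\epsilon-w_{\epsilon^e}|+|o_\epsilon-o_{\epsilon^e}|\leq c|\epsilon_e|^{1/12}.
\]
\end{lemma}
\begin{proof}
Let \(\xi_e\) be the limit of \(w_{\epsilon^e}\) at the node \(e\).
Define a field on \(\Sigma_\epsilon\) by
\[
w'=\xi_e+\chi(s-R_e/2+2)(w_{\epsilon^e}-\xi_e)
\]
on the neck of \(e\), and by \(w'=w_{\epsilon^e}\) elsewhere.
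By~\eqref{eq:hardy} it is bounded.
After shrinking the neighborhood of parameters once, the reduction of \((w',o_{\epsilon^e})\) has norm at most \(r_0\).

For \(s\geq R_e/2-1\) the corresponding pair \((\varphi,\psi)\) is the constant \((\xi_e,0)\), which solves~\eqref{eq:neck}.
So \((w',o_{\epsilon^e})\) solves~\eqref{eq:main} except on two cylinders of length one.
The bound for the weight \(\frac13\) shows that the error there has \(L^4\)-norm at most \(c\,\ee^{-R_e/6}\).
Its norm for the weight \(\frac14\) is thus at most \(c\,\ee^{R_e/8-R_e/6}\leq c|\epsilon_e|^{1/12}\).
Now apply Lemma~\ref{lemma:nonlinear}~iii).
\end{proof}

\begin{theorem}\label{thm:gluing}
There are invariant open neighborhoods \(W\subset Q_T\times V\) of \((q_0,0)\) and \(\mathcal{N}\subset Z_T\) of \(x\), a smooth \(\Gamma\)-equivariant map \(\kappa\colon W\to O\), and smooth maps \(\Phi^W_\alpha\) from the complement of the nodal points in \(W\times\SP\) to \(N\), with the following property.
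For every supermanifold \(M\), pullback of \((q,\Phi^W)\) is a bijection
\[
\{y\colon M\to W\mid\kappa\circ y=0\}\longrightarrow\{\text{families in }\cZ_T(M)\text{ with reduction in }\mathcal{N}\}.
\]
Its inverse is \((q,\Phi)\mapsto(q,\ell(\Phi))\).
\end{theorem}
\begin{proof}
\emph{Step 1: \(C\)-points.}
The graph of \(u_\epsilon\circ\sigma_b^{-1}\) tends to the graph of \(\phi\) as \((b,\epsilon)\to(b_0,0)\).
Since \(\phi\) is uniformly continuous, there is an \(r_1>0\) such that, for \(q\) near \(q_0\), a reduced map with graph within \(r_1\) of that of \(\phi\) has \(\|\xi\|_{L^\infty}\leq r_0\).
Here we use a \(\Gamma\)-invariant metric on \((\PP^1)^T\).
By Lemma~\ref{lemma:nonlinear}, for small \(W\) every \(C\)-point \((q,v)\) of \(W\) has exactly one perturbed solution whose reduced graph lies within \(r_1\) of that of \(\phi\).
Call it \((\Phi_{q,v},\kappa(q,v))\).
This characterization does not mention \(b\) or \(\epsilon\).
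Hence the solution depends only on \((q,v)\), and it is \(\Gamma\)-equivariant.

\emph{Step 2: estimates for derivatives.}
Fix a reduced point \((q_1,v_1)\) of \(W\), with set of nodal edges \(E_1\).
We consider only those \(\epsilon\) whose entries in \(E_1\) are small and whose other entries are those of \(q_1\).
Together with \(b\), they give all curves near \(X_{q_1}\).
Apply Lemma~\ref{lemma:nonlinear} to the superpoint whose coordinates are the odd coordinates of \((b,v)\), with the even coordinates as ordinary parameters.
This makes \((w_\epsilon,o_\epsilon)\) a smooth superfunction of \((b,v)\).
By uniqueness, its value at any \(C\)-point is the solution for that point.

Let \(K'\) be a compact subset of the limit curve without its nodes.
If the entries in \(E_1\) are small enough, a neighborhood of \(K'\) lies in \(\Sigma_\epsilon\), and the equation on it does not depend on \(\epsilon\).
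The reduced solution is bounded there in \(W^{1,4}\), hence in every \(C^j\) by interior estimates~\cite[Appendix~B.4]{MS12}.
Each other coefficient, and each derivative in \((b,v)\), is bounded in \(W^{1,4}\) and solves a linear elliptic equation built from the previous ones.
By induction, all joint derivatives of \((w_\epsilon,o_\epsilon)\) in \((b,v)\) and in the point are bounded near \(K'\), independently of \(\epsilon\).
We combine Lemma~\ref{lemma:comparison} with the interpolation inequality \(\|g\|_{C^j}^2\leq c\|g\|_{C^0}\|g\|_{C^{2j}}\).
It follows that every joint derivative of \((w_\epsilon-w_{\epsilon^e},o_\epsilon-o_{\epsilon^e})\) on \(K'\) is \(O(|\epsilon_e|^{1/24})\).

\emph{Step 3: smoothness.}
Consider a component of \(\kappa\), or the composition of \((\Phi_{q,v})_\alpha\) with a smooth function on \(N\) near a point that is not nodal for \(q_1\).
Let \(f\) be a coefficient in its expansion in all odd coordinates.
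It is a function \(f(\epsilon,y)\) of the parameters \(\epsilon_e=\rho(a_e)\), \(e\in E_1\), and of the remaining even variables \(y\).
It is obtained from \(w_\epsilon|_{K'}\) and \(o_\epsilon\) through \(\Phi(\cdot)\), \(\sigma_b^{-1}\) and the identifications along the edges outside \(E_1\).
These operations are smooth and do not depend on \(\epsilon\).

By Step~1 and~\eqref{eq:redundancy}, differentiating \(f\) in the real or imaginary part of \(\log\epsilon_e\) is the same as differentiating in that of \(\log\lambda_{\alpha\beta}\).
The latter derivative is also defined at \(\epsilon_e=0\), where it vanishes.
Let \(\partial\) be any iterated derivative in these variables and in \(y\).
Step~2 shows that \(\partial f\) is continuous on each stratum and that
\begin{equation}\label{eq:decay}
|\partial f(\epsilon,y)-\partial f(\epsilon^e,y)|\leq c_\partial|\epsilon_e|^{1/24}\qquad\text{for all }e\in E_1 .
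\end{equation}
So \(\partial f\) is continuous everywhere.
If \(\partial\) involves \(\log\epsilon_e\) exactly for the edges of a non-empty set \(E_2\), then \eqref{eq:decay} also gives \(|\partial f|\leq c\min_{e\in E_2}|\epsilon_e|^{1/24}\).

Where all \(a_e\neq0\), a derivative of \(f(\rho(a),y)\) is a sum of terms \(\partial f\), each multiplied by derivatives of the functions \(\log\rho(a_e)\), \(e\in E_2\).
Terms with empty \(E_2\) are continuous.
With \(m=\min_{e\in E_2}|a_e|\), any other term is bounded by
\[
c\exp\bigl(c/m-\ee^{1/m}/24\bigr),
\]
which tends to zero with \(m\).
Thus all derivatives extend continuously over the subspaces \(a_e=0\), and \(f(\rho(a),y)\) is smooth.
Derivatives that involve \(a_e\) vanish on \(a_e=0\).
So the value at a \(C\)-point with nilpotent \(a_e\) is the value at \(a_e=0\), in agreement with Step~1.
We obtain smooth maps \(\kappa\) and \(\Phi^W_\alpha\) that induce the solutions of Step~1.

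\emph{Step 4: families.}
The uniform bound on \(\|w_\epsilon\|\) shows that the reduced map has oscillation at most \(c\,\ee^{-\delta s_0}\) on the part \(s\geq s_0\) of a neck.
With Step~3, its graph therefore depends continuously on \((q,v)\).
For small \(r_1\) it has class \(A\).
It is stable, because each component is either non-constant or glued from components with at least three special points.
Hence pullback along a map \(y\) with \(\kappa\circ y=0\) gives a family.

Let \(\mathcal{N}\) consist of those \((q,\phi')\) whose graph has distance less than \(r_1\) from that of \(\phi\) and for which \((q,\ell(\phi'))\) lies in \(W\).
For a family with reduction in \(\mathcal{N}\), the map \(y=(q,\ell(\Phi))\) is smooth, because \(\ell\) is supported in \(K\).
At each \(C\)-point of \(M\) the family is a perturbed solution with \(o=0\).
By uniqueness, \(\kappa\circ y=0\) and \(\Phi=y^*\Phi^W\) hold on all \(C\)-points.
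Hence they hold as identities of smooth maps.
\end{proof}

\section{The moduli space of super stable maps}
We now remove the framing.
Section~\ref{sec:local} treats an arbitrary stable map, and Section~\ref{sec:regular} assembles the superorbifold of regular ones.
Examples follow in Section~\ref{sec:examples}, and uniqueness of Gromov limits in Section~\ref{sec:limits}.

\subsection{Local structure for arbitrary targets}\label{sec:local}
We keep the notation of Theorem~\ref{thm:gluing} and write \(x\) also for \((q_0,0)\in W\).
Near \((1,x)\) define a smooth map
\[
m\colon G^T\times W\to W,\qquad m(h,(q,v))=\bigl(h\cdot q,\ \ell(h\cdot\Phi_{q,v})\bigr).
\]
It satisfies \(m(1,y)=y\).
On the zeros of \(\kappa\) it is the action of \(G^T\) on framed maps.

\begin{lemma}\label{lemma:free}
The differential of \(h\mapsto m(h,x)\) at \(h=1\) is injective.
Its image is \(\Gamma\)-invariant and is annihilated by \(d\kappa\) and by all \(da_e\).
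\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gluing}, an element of the kernel fixes the framed map \(x\) to first order.
On the component \(\alpha\), an even element is a holomorphic vector field \(\zeta\) that vanishes at the special points and satisfies \(d\phi_\alpha(\zeta)=0\).
An odd element is a holomorphic section \(\eta\) of \(S=\mathcal{O}(1)\), acting by \((z,\theta)\mapsto(z+\theta\eta,\theta+\eta)\).
It vanishes at the special points and satisfies \(\eta\,\partial_z\phi_\alpha=0\).
Stability forces \(\zeta=0\) and \(\eta=0\).
The remaining claims hold because \(\Gamma\) normalizes \(G^T\), and the action preserves framed maps and \(\partial\widetilde G\).
\end{proof}

By averaging coordinates, the action of \(\Gamma\) on \(W\) is linear near \(x\).
So there is an invariant subsupermanifold \(U\subset W\) through \(x\) whose tangent space is a complement to the image in Lemma~\ref{lemma:free}.
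The map \((a_e)\) remains a submersion on \(U\) near \(x\).
We have
\[
\dim Q_T=6\#E+2k\,|\,4\#E+2k,\qquad \dim G^T=6\#E+6\,|\,4\#E+4 .
\]
Together with~\eqref{eq:index} this gives \(\dim U-\dim O=2n+2c_1(A)+2k-6\,|\,2c_1(A)+2k-4\).

By the implicit function theorem there is a neighborhood \(\Omega\) of \(1\) in \(G^T\) with the following property.
For every \(C\)-point \(y\) of \(W\) near \(x\), exactly one \(C\)-point \(h(y)\) of \(\Omega\) satisfies \(m(h(y),y)\in U\), and \(h\) is smooth.
By Lemma~\ref{lemma:proper} we can shrink \(U\) so that every isomorphism between reduced zeros of \(\kappa\) in \(U\) is given by an element of \(\Gamma\Omega_{red}\).

Consider the map that sends a stratified \(C\)-point of \(U\) with \(\kappa=0\) to its super stable map.
Suppose that \(y\) and \(y'\) have isomorphic images.
The reduced isomorphism lies in \(\Gamma\Omega_{red}\).
Written in the framings, the isomorphism over \(C\) is then \(\gamma h\), with \(\gamma\in\Gamma\) and a \(C\)-point \(h\) of \(\Omega\).
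A \(C\)-point of \(\partial\widetilde G\) is determined by its two nodal points, so \(m(h,y)=\gamma^{-1}y'\).
This lies in \(U\), hence \(h=1\) and \(y'=\gamma y\).

Next, take a super stable map over \(C\) whose reduction is represented by \(y_0\in U_{red}\).
By~\eqref{eq:contraction} it has a stratified \(T\)-framing with reduction \(y_0\).
Theorem~\ref{thm:gluing} turns this into a zero \(y\) of \(\kappa\) in \(W\), and \(m(h(y),y)\) is a representative in \(U\).

Finally, on reduced zeros the map \(y\mapsto m(h(y),y)\) is a continuous retraction of an open subset of \(Z_T\) onto the zero set in \(U\), and it preserves classes.
By Lemma~\ref{lemma:topology}, the map from this zero set to \(\overline{M}_{0,k}(A)\) is therefore continuous and open.
The evaluation maps extend by evaluating \(\Phi^W\) at the marked points.
We have shown:
\LocalTheorem

\subsection{The superorbifold of regular super stable maps}\label{sec:regular}
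\begin{defn}\label{defn:regular}
A stable map \(((z_{\alpha\beta},z_i),(\phi_\alpha))\) is \emph{regular} if
\begin{enumerate}
\item all operators \(D_{\phi_\alpha}\) and \(D'_{\phi_\alpha}\) are surjective, and
\item the map which sends elements \(\xi_\alpha\in\ker D_{\phi_\alpha}\) and variations \(\dot z_{\alpha\beta}\) of the nodal points to the vectors
\[
\xi_\alpha(z_{\alpha\beta})+d\phi_\alpha(\dot z_{\alpha\beta})-\xi_\beta(z_{\beta\alpha})-d\phi_\beta(\dot z_{\beta\alpha}),
\]
one for each edge, is surjective.
\end{enumerate}
\end{defn}
These are the hypotheses of~\cite[Section~4.3]{KSY20} at a single point.
Condition i) is surjectivity of the linearized equation, under which the spaces of curves are supermanifolds of the expected dimension.
Condition ii) is transversality of the edge evaluation map.

\begin{lemma}\label{lemma:submersion}
Let \(y\) be a reduced zero of \(\kappa\) in \(W\).
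Let \(W_y\subset W\) be given by \(a_e=0\) for the edges that are nodal for \(y\).
Then \(y\) is regular if and only if \(\kappa|_{W_y}\) is a submersion at \(y\).
\end{lemma}
\begin{proof}
Let \(E'\) be the set of nodal edges and \(E_0=E\setminus E'\).
Let \(\mathcal{L}\) be the linearization at \(y\) of the equations for super stable maps of the same tree type.
It acts on fields and on even and odd variations of all special points.
Its components are the operators in i) and the vectors in ii) of Definition~\ref{defn:regular}, because odd variations enter the conditions at the nodes only to second order.
So \(\mathcal{L}\) is surjective exactly when \(y\) is regular.
Its index is
\[
2n+2c_1(A)+4\#E'+2k\,\big|\,2c_1(A)+4\#E'+2k\ =\ \dim W_y-\dim O-\dim G^{E_0}.
\]
Tangent vectors are detected by \(\R^{0|1}\)-points and \(\R^{0|2}\)-points.
Theorem~\ref{thm:gluing} and~\eqref{eq:contraction} thus identify the kernel of \(d\kappa|_{W_y}\) with the sum of \(\ker\mathcal{L}\) and the tangent space of \(G^{E_0}\).
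Consequently the cokernels of \(d\kappa|_{W_y}\) and \(\mathcal{L}\) have the same dimension.
\end{proof}

Suppose that \(x\) is regular.
Then \((\kappa,a)\colon W\to O\times\CC^E\) is a submersion at \(x\), hence near \(x\).
By Lemma~\ref{lemma:submersion} all nearby stable maps are regular, so regularity is an open condition.
By Theorem~\ref{thm:gluing} and~\eqref{eq:contraction}, the subsheaf \(\cZ_T^{reg}\) of families with regular reduction is locally represented by supermanifolds.
It is therefore a supermanifold whose underlying space is open in the separable metric space \(Z_T\).
The action of \(G^T\rtimes\Aut(T)\) and the contractions are smooth, since they are defined on families.

Call a smooth map \(j\colon U\to\cZ_T^{reg}\) a \emph{transversal} if the induced map \(G^T\times U\to\cZ_T^{reg}\) is a local diffeomorphism.
By Lemma~\ref{lemma:free}, \((\kappa,a)\) is still a submersion on the slice of Section~\ref{sec:local}.
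After shrinking, the zero locus \(U_x\) of \(\kappa\) in that slice is thus a transversal on which the \(a_e\) are part of a coordinate system.
By~\eqref{eq:contraction}, the contraction of a transversal is again a transversal.

Let \(\cG_0\) be the disjoint union of countably many \(U_x\) whose images cover the regular locus.
An arrow is a triple \((y,\gamma,y')\) of two reduced points of \(\cG_0\) and an isomorphism between their super stable maps.
Contract the edges that are not nodal for \(y\) or \(y'\) respectively, and use \(\gamma\) to identify the two resulting trees with one tree \(T'\).
Near \(y\) and \(y'\) we obtain transversals \(j\) and \(j'\) in \(\cZ_{T'}^{reg}\), and \(\gamma\) becomes an element \(h_0\) with \(h_0\cdot j(y)=j'(y')\).
So there is a unique germ at \(y\) of a smooth map \((h,t)\colon\cG_0\to G^{T'}\times\cG_0\) with
\begin{equation}\label{eq:arrows}
h\cdot j=j'\circ t,\qquad h(y)=h_0,\qquad t(y)=y' .
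\end{equation}
Its values at nearby reduced points are arrows.
We declare such sets of arrows to be open, and give them the supermanifold structure of \(\cG_0\) through the source map.

By uniqueness in~\eqref{eq:arrows}, the germ attached to a nearby arrow is the contraction of the same \((h,t)\).
So these charts are compatible and define \(\cG_1\).
Uniqueness also shows that the germs of composites and inverses are the composite and inverse germs.
In particular the target map \(t\) is a local diffeomorphism, and all structure maps are smooth.
By Lemma~\ref{lemma:proper}, a sequence of arrows with convergent sources and targets has a convergent subsequence.
The uniqueness statement of that lemma shows that \(\cG_1\) is Hausdorff.
Hence \(\cG\) is a proper étale super Lie groupoid.
Adding further transversals gives a weakly equivalent groupoid, so its Morita class \(\Mbar^{reg}_{0,k}(A)\) does not depend on the choices.

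Equation~\eqref{eq:arrows} remains uniquely solvable when \(j\) is an arbitrary family with regular reduction.
That is, up to contraction and reparametrization, every such family is locally pulled back from \(\cG_0\), and uniquely so once an isomorphism is chosen at one point.
This is what we mean by local universality.

In \(U_x\) the strata are given by the vanishing of some \(a_e\) and the non-vanishing of the others.
The strata with tree \(T\) are presented by the action of \(G^T\rtimes\Aut(T)\) on the subsupermanifold of \(\cZ_T^{reg}\) where all \(g_{\alpha\beta}\) lie in \(\partial\widetilde G\).
Its \(C\)-points are exactly the super stable maps modeled on \(T\) with regular reduction.
The supermanifold of simple maps constructed in~\cite[Section~4.3]{KSY20} carries a tautological family.
It therefore maps smoothly onto the corresponding open part of this subsupermanifold.
The map is equivariant and bijective on all \(C\)-points, hence an equivariant diffeomorphism.

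Lastly, an isomorphism between the super stable maps of two stratified \(C\)-points of \(\cG_0\) is a \(C\)-point of \(G^{T'}\).
By the transversal property it is the value of the germ \(h\) in~\eqref{eq:arrows} attached to its reduction.
So two such points lie in one orbit exactly when their maps are equivalent.
Every class with regular reduction occurs, by Theorem~\ref{thm:local}.
This completes the proof of our main result:
\MainTheorem

\begin{rem}
The orbit functor has further \(C\)-points, at which some \(a_e\) is nilpotent and non-zero.
Among them are the normal vectors to the strata, which any superorbifold with these strata must have.
So Theorem~\ref{thm:main} agrees with the expectation in~\cite[Section~4.4]{KSY20} that \(\underline{\Mbar_{0,k}(A)}\) itself is not an orbit functor.
\end{rem}

\begin{rem}
The strata have odd codimension zero.
Hence the normal bundle of the reduction in \(\Mbar^{reg}_{0,k}(A)\) is a smooth vector bundle which restricts to the normal bundle of the reduction in every stratum.
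This is the counterpart, for smooth bundles and symplectic targets, of the extension of the SUSY normal bundles conjectured in~\cite{KSY23b}.
\end{rem}

\subsection{Examples}\label{sec:examples}
Suppose that \(N\) is Kähler and convex, that is, \(\phi^*TN\) is globally generated for every holomorphic sphere \(\phi\).
Then \(H^1(\phi^*TN\otimes\mathcal{O}(-1))=0\).
So \(D_\phi\) and \(D'_\phi\) are onto, and the evaluation of \(\ker D_\phi\) at any point is onto.
These three properties imply that all stable maps are regular: one solves for the vectors in Definition~\ref{defn:regular}~ii) one edge at a time, moving away from a fixed vertex.
On the projective plane they hold without integrability.
The proof uses the automatic transversality of~\cite{Gro85,HLS97}, in the form for singular curves due to~\cite{IS99}.

\begin{prop}\label{prop:plane}
Let \(J\) be any almost complex structure on \(\PP^2\) tamed by the Fubini--Study form.
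Then every stable map of genus zero is regular.
For every degree \(d\geq1\) and every \(k\geq0\), the super stable maps of all tree types are thus the strata of a compact superorbifold of dimension \(6d+2k-2\,|\,6d+2k-4\).
\end{prop}
\begin{proof}
We verify the three properties above.
They are clear for constant maps, so let \(\phi\) have degree \(d'\geq1\).
Invariance under reparametrization gives \(D_\phi(d\phi(\zeta))=d\phi(\bar\partial\zeta)\) for vector fields \(\zeta\).
Hence \(d\phi\) is holomorphic for the complex linear part of \(D_\phi\).
It spans a line subbundle \(T_\phi\) of degree \(2+m\), where \(m\) is the number of zeros of \(d\phi\) with multiplicity.
Both \(D_\phi\) and its complex linear part preserve \(T_\phi\), see~\cite{IS99}.
The quotient \(N_\phi\) has degree \(3d'-2-m\).

Choose a point \(p\) outside the image of \(\phi\).
By~\cite{Gro85}, see also~\cite{Wen18}, the \(J\)-holomorphic lines through \(p\) are the fibers of a smooth submersion \(\pi\colon\PP^2\setminus\{p\}\to S^2\).
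The map \(f=\pi\circ\phi\) has degree \(d'\).
Since \(\ker d\pi\) is \(J\)-invariant, \(df\) is complex linear for the induced complex structure on \(f^*TS^2\).
By the similarity principle~\cite[Theorem~2.3.5]{MS12}, \(f\) is open and discrete, and its local degree at \(z_0\) is the vanishing order of \(f-f(z_0)\).
So \(f\) is a topological branched covering by Stoïlow's theorem.
Its ramification at \(z_0\) is at least the vanishing order of \(d\phi\).
The Riemann--Hurwitz formula gives \(m\leq2d'-2\), and hence \(\deg N_\phi\geq d'\).

Consider a real linear Cauchy--Riemann operator on a line bundle of degree \(l\geq0\) over \(\PP^1\).
It has index \(2l+2\), and a non-zero element of its kernel has at most \(l\) zeros.
So evaluation of the kernel at any \(l+1\) distinct points is bijective, and the operator is onto.
We apply this to \(T_\phi\), to \(N_\phi\), and to their twists by \(S^\vee=\mathcal{O}(-1)\).
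The three properties pass to the extension \(\phi^*TN\).
Compactness is Gromov's theorem~\cite[Chapter~5]{MS12}.
\end{proof}

The next example shows that, in contrast to the algebraic case, the holomorphic smoothing parameter \(\epsilon\) cannot serve as a smooth coordinate.

\begin{ex}
Let \(N=\PP^1\times\PP^1\times\CC/\mathbb{Z}^2\) with coordinates \((x_1,x_2,x_3)\).
Let \(\chi_0\) be a compactly supported smooth function equal to one near zero.
Let the \((1,0)\)-forms of \(J\) be spanned by those of \(\PP^1\times\PP^1\) and by
\[
dx_3+c\,\chi_0(|x_1|)\chi_0(|x_2|)\,\bar x_1\,d\bar x_2 .
\]
For small \(c\neq0\) this structure is tame.
A \(J\)-holomorphic sphere is a holomorphic sphere in \(\PP^1\times\PP^1\) together with a solution \(x_3\) of an inhomogeneous \(\bar\partial\)-equation.
Such a solution exists and is unique up to a constant.
The linearized operators are extensions of those of \(\PP^1\times\PP^1\) by \(\bar\partial\) on \(\mathcal{O}\) or \(\mathcal{O}(-1)\), so all stable maps are regular.

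On the curve \(x_1x_2=t\), where \(t=-\epsilon^2\), the function \(x_3\) depends only on \(r=|x_1|\) and satisfies \(r\partial_rx_3=2c\,\bar t\,\chi_0(r)\chi_0(|t|/r)\).
For small \(t\) we obtain
\[
x_3|_{x_1=\infty}-x_3|_{x_2=\infty}=2c\,\bar t\,\bigl(\log(1/|t|)+\text{const}\bigr),
\]
which is not \(C^2\) in \(\epsilon\).
If Theorem~\ref{thm:gluing} held with \(\rho\) replaced by the identity, the framed maps to \(N\) would form a smooth torus bundle over those to \(\PP^1\times\PP^1\).
The difference above would then be smooth in \(\epsilon\).
\end{ex}

\subsection{Uniqueness of Gromov limits}\label{sec:limits}
Gromov convergence over a superpoint \(B\) is defined in~\cite[Section~4.4]{KSY20}.
It involves tree homomorphisms \(f^\nu\), reparametrizations \(g^\nu_\alpha\), and the axioms (Map), (Action), (Rescaling), (Nodal points) and (Marked Points).
We read it as in the classical case: the \(f^\nu\) are surjective and collapse subtrees, and (Rescaling) is required away from \(z_{\beta\alpha}\).
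Of (Action) we use only the classical energy axiom for the reduction.

\begin{prop}\label{prop:limits}
A sequence of super stable maps over \(B\) has at most one Gromov limit up to equivalence.
In particular this holds for stable supercurves, where \(N\) is a point.
\end{prop}
\begin{proof}
Take two limits, with reparametrizations \(g^\nu_\alpha\) and \(g'^\nu_\alpha\).
By Lemmas~\ref{lemma:topology} and~\ref{lemma:proper}, we may pass to a subsequence and identify the two trees so that \(f^\nu=f'^\nu\) and the reductions of \(h^\nu_\alpha=(g'^\nu_\alpha)^{-1}g^\nu_\alpha\) converge.
We show that the \(B\)-points \(h^\nu_\alpha\) converge.

We use the following observation.
Let maps \(F^\nu\) from an open part of \(G\times B\) to a supermanifold converge with all derivatives to a map that is an immersion along \(G\).
Suppose that the reductions of \(h^\nu\) converge in this open part and that \(F^\nu(h^\nu)\) converges.
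Then \(h^\nu\) converges.
Indeed, each nilpotent coefficient of \(h^\nu\) solves a linear equation whose matrix tends to an injective one, and whose right-hand side converges by induction on the degree.

Let \(\phi_\alpha\) be non-constant, and choose three points that are neither nodal nor critical for it.
Let \(F^\nu(h)\) consist of the values of \(\varphi\) and \(\Psi\) for the map \(\Phi^\nu\circ g'^\nu_\alpha\circ h\) at these points.
Axiom (Map) holds for all \(C\to B\), so it gives convergence of all derivatives.
The limit is an immersion by the computation in Lemma~\ref{lemma:free}.
Hence \(h^\nu_\alpha\) converges.

For any vertex \(\alpha\), define \(\pi^\nu_\alpha\) on \(B\)-points of the \(\nu\)-th curve as follows.
Retract the curve to the component \(f^\nu(\alpha)\), sending each branch to its nodal point, and apply \((g^\nu_\alpha)^{-1}\).
Define \(\pi'^\nu_\alpha\) likewise, so that \(\pi'^\nu_\alpha=h^\nu_\alpha\pi^\nu_\alpha\).

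Let \(\beta\) be adjacent to \(\alpha\).
The branch through \(\beta\) contains a vertex \(\gamma\) with a marking or a non-constant map.
In both cases there are \(B\)-points \(p^\nu\) on the component \(f^\nu(\gamma)\) such that \(\pi^\nu_\gamma(p^\nu)\) and \(\pi'^\nu_\gamma(p^\nu)\) converge to points with non-nodal reduction.
Apply (Rescaling) or (Nodal points) along each edge of the path from \(\gamma\) to \(\alpha\).
This gives \(\pi^\nu_\alpha(p^\nu)\to z_{\alpha\beta}\) and \(\pi'^\nu_\alpha(p^\nu)\to z'_{\alpha\beta}\).
For a marked point of \(\alpha\), the same holds by (Marked Points).

So for every special point of \(\alpha\), the \(h^\nu_\alpha\) send a sequence tending to that point to a sequence tending to the corresponding point of the second limit.
If \(\phi_\alpha\) is constant, there are three special points.
Evaluation of \(G\) at three distinct points is an immersion, so \(h^\nu_\alpha\) converges in this case too.
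The limits \(h_\alpha\) match all special points, and (Map) gives \(\Phi_\alpha=\Phi'_\alpha\circ h_\alpha\).
Hence they form an equivalence between the two limits.
\end{proof}

\end{document}
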